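# A Short Proof of the Backward Error Bound for Cholesky with Emulated BLAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix products on recent accelerators are often emulated in fixed point or computed from scaled low-precision inputs. Kulkarni, Demmel and Grigori proved that a blocked Cholesky factorization whose GEMM and TRSM use Ozaki 1 emulation keeps a backward error bound of the classical form $|e_{st}|\le \frac{\gamma}{1-\gamma}\sqrt{a_{ss}a_{tt}}$. We give a short proof of this theorem, under the same hypotheses and with a smaller $\gamma$. The proof follows one entry of $A$ through the algorithm and writes its backward error as a sum over disjoint pieces of two rows of the computed factor. It treats all entries at once, and it uses no error bound for TRSM or for the factorization of the diagonal blocks. The same identity gives their bounds for MicroScaled and unscaled low-precision GEMM. For all practical slice counts, we also remove their assumption on the accumulation error.

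## 1 Introduction and Related Work

Low-precision matrix units can be used inside a factorization in two ways. One is to scale the inputs of each product and round them to a short format, as in MicroScaling [8]. The other is emulation: the Ozaki 1 scheme cuts the inputs into integer slices, multiplies the slices exactly, and adds the results in FP64 [5, 6, 7]. In both cases the error in a computed inner product need not be small compared with $|x|^T|y|$, so the usual analysis of Cholesky does not apply as it stands.

That analysis, due to Demmel [2], bounds the backward error in position $(s,t)$ by a small multiple of $\sqrt{a_{ss}a_{tt}}$. Kulkarni, Demmel and Grigori [1] extended it, with explicit constants, to emulated products (their Theorem 4.1) and to low-precision products (their Theorems 4.2 and 4.3). Their proof of the emulation theorem first analyzes the emulated TRSM and invokes [2] on each diagonal block. It then treats three kinds of entries separately: diagonal entries, other entries of diagonal blocks, and entries of off-diagonal blocks.

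Assembling the error of a factorization from the errors of its kernels is the usual approach, from Demmel and Higham [9] to the recent analyses of block LU in [10, 11]. The result closest to [1] is by Demmel et al. [4], who show for one version of blocked Cholesky that "grade B" BLAS suffice for a bound of the classical form. That result takes the grades of the BLAS routines as hypotheses, so applying it to emulation still requires an analysis of the emulated TRSM. Our detailed comparison is with [1], which has the only proof we know of the bound with these constants. Results of this kind are not automatic: blocked triangular inversion can lose its accuracy with grade B products [12].

We avoid the kernels and return to the scalar proof for unblocked Cholesky [2], [3, Theorems 10.3 and 10.5]. Two steps come from that proof. The first is to divide out the rounding factors that multiply the input entry [3, Lemma 8.4]. The second is to bound the row norms of the factor using the diagonal of the error [2]. Our observation is that these steps work unchanged when single products are replaced by inner products over disjoint groups of indices, and that GEMM, TRSM and POTRF together compute just one such grouped sum for each entry. The Ozaki remainder identity in Lemma 3.1 is standard [1, 6], and Carson and Ma [11] give a similar Euclidean-norm bound for floating-point slices. We prove all of these steps below.

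## 2 Contributions

- We prove the emulation theorem of [1] from the rounding model and the description of the algorithm (Theorem 4.2). The whole proof consists of Lemma 3.1, Lemma 4.1 and a few lines of inequalities. Table 1 compares it with the original.
- We obtain the low-precision theorems of [1] from the same identity (Theorem 4.3). Neither proof drops higher-order terms.
- We show that an accumulation bound assumed in [1] is unnecessary when at most 37 slices are used and the error constant is at most $1/2$ (Corollary 4.2.1).

*Table 1. The two proofs of the emulation theorem.*

| | Proof in [1] | This paper |
|---|---|---|
| Bound for one emulated product | used | used |
| Error theorem for emulated TRSM | proved first | not needed |
| Classical bounds for Cholesky and substitution | cited | not needed |
| Kinds of entries treated separately | three | one |
| Quantities removed from the bound by rearranging | TRSM right-hand side, updated pivots, $a_{st}$, $e_{ss}$, $e_{st}$ | row norms of $\hat L$ |

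Section 3 bounds the error of one inner product. Section 4 proves the theorems, and Section 5 records a consequence for adaptive precision.

## 3 Background

Throughout, $A$ is a symmetric $n\times n$ matrix stored in the working precision, $\hat L$ is its computed Cholesky factor, and $E=\hat L\hat L^T-A$. As in [1], the block size $n_b$ divides $n$. A *panel* is a block column. We write $\hat l_s$ for row $s$ of $\hat L$, and $\hat l_s[S]$ for its restriction to a set $S$ of column indices. The symbol $\|\cdot\|$ denotes the Euclidean norm.

### 3.1 Floating-Point Error Analysis

The working precision has machine epsilon $\epsilon$, written $\epsilon_{64}$ or $\epsilon_h$ in [1]. It uses round-to-nearest, and we assume that it neither overflows nor underflows. Each arithmetic operation or square root then returns its exact result times a *rounding factor*, meaning a number in $[(1+\epsilon)^{-1},\,1+\epsilon]$. This is the standard model [3, Theorems 2.2 and 2.3], and it holds whether $\epsilon$ denotes the unit roundoff or twice that. The reciprocal of a rounding factor is again a rounding factor.

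If $\kappa$ is a product of at most $k$ rounding factors, then $\kappa\le(1+\epsilon)^k$ and $|\kappa-1|\le(1+\epsilon)^k-1$. Writing $\kappa z-v=\kappa(z-v)+(\kappa-1)v$, we see that

$$
|v|\le\omega,\quad |z-v|\le\eta\,\omega
\quad\Longrightarrow\quad
|\kappa z-v|\le\bigl((1+\eta)(1+\epsilon)^k-1\bigr)\,\omega. \tag{1}
$$

### 3.2 Emulation with Ozaki 1

Each entry of an emulated product is computed from two vectors $x,y$ of length at most $n_b$. Let $g$ and $f$ be the largest powers of two not exceeding $\|x\|_\infty$ and $\|y\|_\infty$, taken to be zero for a zero vector. The scheme cuts $x$ into slices $x^{(1)},\dots,x^{(p)}$, with remainders $r_x^{(q)}=x-x^{(1)}-\dots-x^{(q)}$.

With one signed and $p-1$ unsigned 8-bit slices, the first $q$ slices add up to $x$ rounded down to a multiple of $2^{2-8q}g$. The first slice is at most $2g$ in magnitude, and each later slice is a difference of consecutive nonnegative remainders. Hence

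$$
\|x^{(q)}\|_\infty\le 2^{10-8q}g,\qquad \|r_x^{(q)}\|_\infty\le 2^{2-8q}g, \tag{2}
$$

and likewise for $y$ with $f$. Any slicing that satisfies (2) is allowed. Following [1], set

$$
\Theta(p,n_b)=\bigl(p+\tfrac12\bigr)\,n_b\,2^{4-8p},\qquad \Gamma(p)=\tfrac12p(p+1)-1 .
$$

The scheme forms the $\Gamma(p)+1$ terms of

$$
\tilde z=\sum_{q+j\le p+1}x^{(q)T}y^{(j)}
$$

exactly and returns their FP64 sum $z$. The analysis in [1] assumes that $|z-\tilde z|\le\Gamma(p)\epsilon\,|x|^T|y|$. We assume only the weaker bound

$$
|z-\tilde z|\le\Gamma(p)\,\epsilon\,\|x\|\,\|y\|. \tag{3}
$$

**Lemma 3.1.** *The emulated inner product satisfies* $|z-x^Ty|\le\bigl(\Theta(p,n_b)+\Gamma(p)\epsilon\bigr)\|x\|\,\|y\|$.

*Proof.* In $\tilde z$, the slice $x^{(q)}$ multiplies $y-r_y^{(p+1-q)}$. Therefore

$$
x^Ty-\tilde z=\sum_{q=1}^{p}x^{(q)T}r_y^{(p+1-q)}+r_x^{(p)T}y .
$$

By (2), each of the first $p$ terms is at most $n_b2^{4-8p}gf$ in magnitude. Since $\|y\|_\infty\le2f$, the last term is at most half of that. Now use $gf\le\|x\|\|y\|$ and add (3). ∎

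### 3.3 MicroScaling

This subsection is used only for Theorem 4.3. Consider a low-precision format with machine epsilon $\epsilon_l$ and smallest normal number $\mu$. Barring overflow, rounding a number $v$ to this format changes it by at most $\epsilon_l|v|$ if it does not underflow, and by at most $\epsilon_l\mu$ if it does.

MicroScaling divides each entry $x_i$ by a scale factor $\sigma_i>0$ in the working precision, and rounds the quotient to the low-precision format. Let $\bar x_i$ be the exact product of $\sigma_i$ and the result. Zero blocks are stored exactly. Define the *weight vector* $w_x\ge|x|$ by

$$
(w_x)_i=\begin{cases}\max(|x_i|,\ \mu\sigma_i)&\text{if entry } i \text{ underflows},\\ |x_i|&\text{otherwise.}\end{cases}
$$

The inner product $z$ is accumulated in the working precision. The two scale factors may be applied to the entries or to the partial sums over blocks [1, Algorithms 3 and 4]. Either way, each term undergoes one multiplication, two scalings and at most $n_b-1$ additions. So $z=\sum_i\kappa_i\bar x_i\bar y_i$, where each $\kappa_i$ is a product of at most $n_b+2$ rounding factors.

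**Lemma 3.2.** *The MicroScaled inner product satisfies*

$$
|z-x^Ty|\le\bigl((1+\epsilon_l)^2(1+\epsilon)^{n_b+4}-1\bigr)\|w_x\|\,\|w_y\|.
$$

*Proof.* Let $1+\phi=(1+\epsilon_l)(1+\epsilon)$. Without underflow, $|\bar x_i-x_i|\le\phi|x_i|$. With underflow, $|\bar x_i-x_i|\le\epsilon|x_i|+\epsilon_l\mu\sigma_i$. In both cases $|\bar x_i-x_i|\le\phi\,(w_x)_i$, and the same holds for $y$. Hence

$$
|\bar x_i\bar y_i-x_iy_i|\le\bigl((1+\phi)^2-1\bigr)(w_x)_i(w_y)_i .
$$

Apply (1) to each term, sum over $i$, and use Cauchy–Schwarz. ∎

## 4 Mixed-Precision Cholesky

We analyze Algorithm 5 of [1]. For $I=1,\dots,n/n_b$, it performs three steps.

1. **POTRF.** Factor diagonal block $I$ in the working precision.
2. **TRSM.** Compute the rest of panel $I$ by substitution.
3. **GEMM.** Form the product of the subdiagonal part of panel $I$ with its transpose, and subtract it from the trailing matrix in the working precision.

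In the *emulation case*, step 3 uses $\pi_g(I)$ slices. Step 2 is a blocked substitution whose updates use $\pi_t(I)$ slices and whose innermost solves use FP64. In the *floating-point case*, step 3 uses MicroScaling in a format $\pi_g(I)$, and step 2 uses the working precision. We call an emulated or MicroScaled inner product *accelerated*.

Fix $s\ge t$ and follow the entry $a_{st}$. The three steps split the indices $1,\dots,t-1$ into groups $S_1,\dots,S_m$ and evaluate, in the working precision,

$$
c=a_{st}-z_1-\dots-z_m,\qquad
\hat l_{st}=\begin{cases}c/\hat l_{tt},&s>t,\\ \sqrt c,&s=t.\end{cases} \tag{4}
$$

To describe $z_j$, put $x_j=\hat l_s[S_j]$ and $y_j=\hat l_t[S_j]$. Either $z_j$ is the accelerated inner product of $x_j$ and $y_j$, or $S_j$ is a single index and $z_j=x_j^Ty_j$ is an ordinary product, whose rounding we count as part of (4). The sum in (4) may be evaluated in any order.

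Each earlier panel contributes one group, through step 3. The remaining indices, at most $n_b-1$ of them, are handled by step 1 or step 2 and contribute at most one group each. Thus

$$
m+2\le k,\qquad\text{where } k:=n_b+n/n_b .
$$

Finally, set $S_0=\{t\}$, $x_0=\hat l_{st}$, $y_0=\hat l_{tt}$ and $z_0=x_0y_0$. The groups $S_0,\dots,S_m$ partition $\{1,\dots,t\}$.

**Lemma 4.1.** *If the factorization completes, then for all $s\ge t$,*

$$
e_{st}=\sum_{j=0}^m\bigl(x_j^Ty_j-\kappa_jz_j\bigr), \tag{5}
$$

*where each $\kappa_j$ is a product of at most $k$ rounding factors.*

*Proof.* Let $\rho_1,\dots,\rho_m$ be the rounding factors of the $m$ additions and subtractions in (4). The computed $c$ equals

$$
c=P_0\,a_{st}-\sum_{j=1}^m P_j\,\rho_j'\,z_j .
$$

Here each $P_j$ is a product of distinct members of the list $\rho_1,\dots,\rho_m$, namely those of the operations that the term passes through. The factor $\rho'_j$ is the rounding factor of an ordinary product, and is $1$ for an accelerated one. The final division or square root shows that $c$ also equals $z_0$ times at most two rounding factors.

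Divide by $P_0$ and solve for $a_{st}$. Common factors cancel in $P_j/P_0$, so this quotient is a product of at most $m$ rounding factors. We obtain $a_{st}=\sum_{j=0}^m\kappa_jz_j$, with at most $m+2\le k$ factors in each $\kappa_j$. Subtract this from $(\hat L\hat L^T)_{st}=\sum_{j=0}^m x_j^Ty_j$. ∎

### 4.1 Emulation Case

**Theorem 4.2** ([1, Theorem 4.1], with a smaller constant). *Suppose that the emulated factorization completes without overflow or underflow. Let $\psi$ and $\Psi$ be the smallest and largest of the slice counts $\pi_g(I)$, $\pi_t(I)$, and let*

$$
\gamma_{\rm emu}=\Theta(\psi,n_b)+4M\epsilon,\qquad M=\frac{\Gamma(\Psi)+\max(n_b,\,n/n_b)}{1-n_b\epsilon}.
$$

*If $n_b\epsilon<1$ and $\gamma_{\rm emu}<1$, then $A+E=\hat L\hat L^T$ with*

$$
|e_{st}|\le\frac{\gamma_{\rm emu}}{1-\gamma_{\rm emu}}\sqrt{a_{ss}a_{tt}}\qquad\text{for all } s,t. \tag{6}
$$

*The bound remains true with $\gamma_{\rm emu}$ replaced by*

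$$
\gamma=\Theta(\psi,n_b)+\bigl(\Gamma(\Psi)+2n_b+2n/n_b\bigr)\epsilon\ \le\ \gamma_{\rm emu}.
$$

*Proof.* Let $\eta=\Theta(\psi,n_b)+\Gamma(\Psi)\epsilon$, so that $\gamma=\eta+2k\epsilon<1$. By Bernoulli's inequality,

$$
(1+\gamma)(1+\epsilon)^{-k}\ge(1+\gamma)(1-k\epsilon)=1+\eta+k\epsilon(1-\gamma)\ge1+\eta. \tag{7}
$$

Since $\Theta$ decreases and $\Gamma$ increases with $p$, Lemma 3.1 gives $|z_j-x_j^Ty_j|\le\eta\|x_j\|\|y_j\|$ for every accelerated term. For the other terms this difference is zero.

By (1) and (7), term $j$ of (5) is at most $\gamma\|x_j\|\|y_j\|$ in magnitude. The groups are disjoint, so Cauchy–Schwarz gives

$$
|e_{st}|\le\gamma\sum_{j=0}^m\|x_j\|\,\|y_j\|\le\gamma\,\|\hat l_s\|\,\|\hat l_t\|. \tag{8}
$$

By symmetry this holds for all $s,t$. Taking $t=s$ gives

$$
\|\hat l_s\|^2=a_{ss}+e_{ss}\le a_{ss}+\gamma\|\hat l_s\|^2,
$$

so $\|\hat l_s\|^2\le a_{ss}/(1-\gamma)$. Substituting in (8) proves the bound with $\gamma$. Then (6) follows because $\gamma/(1-\gamma)$ increases with $\gamma$. ∎

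This completes the proof of the main theorem. It used nothing about emulation except Lemma 3.1, so we can also dispense with assumption (3). For this we quote one result [13]: with round-to-nearest and no overflow, adding $r$ floating-point numbers $v_i$ in any order gives an error of at most $(r-1)\epsilon\sum_i|v_i|$.

**Corollary 4.2.1.** *Suppose that the slice products are added in FP64 in any order, and do not assume (3). If the other hypotheses of Theorem 4.2 hold, with $\Psi\le37$ and $\gamma_{\rm emu}\le\frac12$, then (6) holds.*

*Proof.* By (2), we have entrywise

$$
\sum_q|x^{(q)}|\le|x|+|r_x^{(1)}|+\sum_{q\ge2}|x^{(q)}|\le|x|+\frac{g}{31}.
$$

This vector has norm at most $(1+\sqrt{n_b}/31)\|x\|$, and the same holds for $y$. The inequality $(1+u)^2\le4+\frac43u^2$ gives $(1+\sqrt{n_b}/31)^2\le4+n_b/720$. Since $\Gamma(p)\le\Gamma(37)=702$, the quoted result yields

$$
|z-\tilde z|\le\bigl(4\Gamma(p)+n_b\bigr)\epsilon\,\|x\|\,\|y\|.
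$$

Use this in place of (3), and take

$$
\eta=\Theta(\psi,n_b)+\bigl(4\Gamma(\Psi)+n_b\bigr)\epsilon,\qquad \gamma=\eta+\tfrac32k\epsilon\le\gamma_{\rm emu}\le\tfrac12 .
$$

Then $(1+\gamma)(1-k\epsilon)=1+\eta+k\epsilon(\frac12-\gamma)\ge1+\eta$. This replaces (7), and the rest of the proof is unchanged. ∎

### 4.2 Mixed-Precision Floating-Point Case

**Theorem 4.3** ([1, Theorems 4.2 and 4.3]). *Suppose that the floating-point factorization completes without overflow. Let $\epsilon_\psi$ and $\mu_\Psi$ be the largest machine epsilon and the largest underflow threshold among the formats $\pi_g(I)$. Suppose that at most $\nu$ entries of each row of $\hat L$ underflow when rounded to low precision. Let $d_{ss}$ be the largest scale factor used in row $s$, or zero if none is used. Put*

$$
\gamma_{\rm fp}=2\epsilon_\psi+\epsilon_\psi^2+3C,\qquad
C=\epsilon\max\Bigl(\frac{n_b}{1-n_b\epsilon},\ \bigl(n_b+2+\tfrac{n}{n_b}\bigr)(1+\epsilon_\psi)^2\Bigr),
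$$

*and assume that $n_b\epsilon<1$ and $\gamma_{\rm fp}<1$.*

*(a) For all $s,t$,*

$$
|e_{st}|\le\frac{\gamma_{\rm fp}}{1-\gamma_{\rm fp}}\sqrt{a_{ss}+\nu\mu_\Psi^2d_{ss}^2}\ \sqrt{a_{tt}+\nu\mu_\Psi^2d_{tt}^2}.
$$

*If no scaling is used, this holds with $d_{ss}=d_{tt}=1$.*

*(b) Suppose that each scale factor is the largest magnitude in its block of the row, divided by a target $\beta$ and rounded with relative error at most $\epsilon_{\rm scal}$. Let $\lambda=\nu\mu_\Psi^2(1+\epsilon_{\rm scal})^2/\beta^2$. If $\gamma_{\rm fp}(1+\lambda)<1$, then*

$$
|e_{st}|\le\frac{\gamma_{\rm fp}(1+\lambda)}{1-\gamma_{\rm fp}(1+\lambda)}\sqrt{a_{ss}a_{tt}}.
$$

*Proof.* Let $w_s$ be the weight vector of row $s$, with $(w_s)_i=|\hat l_{si}|$ for entries that are never rounded to low precision. Then $w_s\ge|\hat l_s|$ and

$$
\|w_s\|^2\le\|\hat l_s\|^2+\nu\mu_\Psi^2d_{ss}^2. \tag{9}
$$

By Lemma 3.2 and (1), term $j$ of (5) is at most $\gamma\,\|w_s[S_j]\|\,\|w_t[S_j]\|$ in magnitude, where

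$$
1+\gamma=(1+\epsilon_\psi)^2(1+\epsilon)^{n_b+4+k}.
$$

Put $\theta=(k+2)\epsilon$, so that $\theta(1+\epsilon_\psi)^2\le C<\frac13$. By convexity, $\exp(2\theta)\le1+3\theta$ on $[0,\frac13]$. Since $n_b\le k$, we get

$$
1+\gamma\le(1+\epsilon_\psi)^2\exp(2\theta)\le(1+\epsilon_\psi)^2(1+3\theta)\le1+\gamma_{\rm fp}.
$$

Cauchy–Schwarz over the groups now gives

$$
|e_{st}|\le\gamma_{\rm fp}\,\|w_s\|\,\|w_t\|,
\qquad\text{and hence}\qquad
\|\hat l_s\|^2\le a_{ss}+\gamma_{\rm fp}\|w_s\|^2. \tag{10}
$$

For (a), combine (9) with the second inequality of (10) to get

$$
\|w_s\|^2\le\frac{a_{ss}+\nu\mu_\Psi^2d_{ss}^2}{1-\gamma_{\rm fp}},
$$

and substitute in the first inequality of (10). Without scaling, every scale factor is $1$.

For (b), we have $d_{ss}\le(1+\epsilon_{\rm scal})\|\hat l_s\|/\beta$. So (9) and (10) give

$$
\|w_s\|^2\le(1+\lambda)\|\hat l_s\|^2\le(1+\lambda)\bigl(a_{ss}+\gamma_{\rm fp}\|w_s\|^2\bigr).
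$$

Solve for $\|w_s\|^2$ and substitute in the first inequality of (10). ∎

## 5 Adaptive Precision

The proofs above examine only the completed run. They therefore remain valid when the slice counts or formats are chosen during the factorization. They also allow a different constant for each panel.

In the emulation case, let $\eta_K$ be the larger of the constants of Lemma 3.1 for $\pi_g(K)$ and $\pi_t(K)$ slices. Let $T_K$ be the set of column indices of panel $K$, and define

$$
\gamma_K=(1+\eta_K)(1+\epsilon)^k-1,\qquad D_s=\sum_K\gamma_K\,\|\hat l_s[T_K]\|^2 .
$$

**Theorem 5.1.** *If the emulated factorization completes without overflow or underflow, then $|e_{st}|\le\sqrt{D_sD_t}$. In particular, if $D_s\le\epsilon'a_{ss}$ for every $s$, then $|e_{st}|\le\epsilon'\sqrt{a_{ss}a_{tt}}$ for all $s,t$.*

*Proof.* Each group $S_j$ lies in a single panel $K$. By Lemma 3.1 and (1), its term in (5) is at most $(\sqrt{\gamma_K}\|x_j\|)(\sqrt{\gamma_K}\|y_j\|)$ in magnitude. Apply Cauchy–Schwarz. ∎

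The idea of enforcing a tolerance by testing only the diagonal is from [1, Section 5]. The quantity monitored there differs from $D_s$, and we do not analyze their selection rule.

## 6 Conclusions and Future Work

The backward error of a blocked Cholesky factorization is, entry by entry, a sum of inner product errors over disjoint pieces of two rows of $\hat L$. The error bounds of [1] follow from this identity and Cauchy–Schwarz. The argument applies to any product whose error is bounded in terms of the Euclidean norms of its operands. We have not studied whether the constants can be attained, or whether $D_s$ leads to a useful rule for selecting slice counts.

## 7 AI Usage Disclosure

This paper, including its proofs, was written by Claude, an AI model. The proofs have not been machine-checked.
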